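# A short proof of Positselski's pseudopullback theorem for contramodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\to S$ be a left proflat map of topological rings with countable bases, and suppose that $R$-contramodules form a full subcategory of $R$-modules. Positselski proved that an $S$-contramodule is then the same thing as an $S$-module with a compatible $R$-contramodule structure. We give a short proof from the definitions, without transfinite induction or reduction to separated contramodules. The argument also gives a formula for the right adjoint to restriction of scalars, and removes the flatness hypothesis from Positselski's full-and-faithfulness theorem.

## 1. Results and previous work

Throughout, $R$ and $S$ are complete, separated topological rings, each with a countable base of neighborhoods of zero consisting of open two-sided ideals. The map $f\colon R\to S$ is a continuous ring homomorphism. Modules and contramodules are left ones.

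Following [P1], the map $f$ is called

- *strongly right taut* if $R$ has a base of open two-sided ideals $I$ for which the closure $J$ of $f(I)S$ is an open two-sided ideal of $S$;
- *left proflat* if, in addition, $S/J$ is a flat left $R/I$-module for these $I$;
- a *proepimorphism* if $R/I\to S/J$ is a ring epimorphism for all open two-sided ideals $I\subset R$ and $J\subset S$ with $f(I)\subset J$.

Our main purpose is to prove the following theorem, which [P1] calls its most nontrivial result.

**Theorem A** (Positselski [P1, Theorem 9.5]). *Let $f$ be left proflat, and assume that the forgetful functor $R\text{-Contra}\to R\text{-Mod}$ is fully faithful. Then $S\text{-Contra}\to S\text{-Mod}$ is fully faithful, and the square of forgetful functors*

$$
\begin{array}{ccc}
S\text{-Contra}&\longrightarrow&S\text{-Mod}\\
\downarrow&&\downarrow\\
R\text{-Contra}&\longrightarrow&R\text{-Mod}
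\end{array}
$$

*is a pseudopullback.*

The other two principal results of [P1] follow by the same method. Write $\operatorname{Hom}^R$ for morphisms of $R$-contramodules.

**Theorem B** ([P1, Theorem 10.4]). *Let $f$ be left proflat. For every $R$-contramodule $P$, the $S$-module $\operatorname{Hom}^R(S,P)$ is naturally an $S$-contramodule. The functor $\operatorname{Hom}^R(S,-)$ is right adjoint to restriction $S\text{-Contra}\to R\text{-Contra}$, with counit $h\mapsto h(1)$.*

**Theorem C.** *Let $f$ be strongly right taut. Restriction $S\text{-Contra}\to R\text{-Contra}$ is fully faithful if and only if $f$ is a proepimorphism.*

Theorem C was known for left proflat $f$ [P1, Corollary 7.8]. Without flatness, it was known for the subcategories of separated contramodules [P1, Proposition 7.7].

### The known proofs

The only earlier proof of Theorem A known to me is that of [P1]. It first treats separated contramodules. This step uses their description by projective systems and a contratensor product criterion for full faithfulness from [PS, P2]. An arbitrary object is then covered by a separated one, by means of a transfinite tower of pullbacks along flat contramodules. A cardinality argument and the theorem that flat contramodules are separated show that the tower reaches a separated object.

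Theorem B and the flat case of Theorem C are proved there by different arguments. Both rely on the completeness of the flat cotorsion pair in contramodules [PR, Corollary 7.8].

### What is new

The new observation is Proposition 4: *the free $S$-contramodule $S[[X]]$ is a coproduct of copies of $S$ in the category of $R$-contramodules too.* It gives a one-line formula for the contraaction on $\operatorname{Hom}^R(S,P)$. Every object of the pseudopullback is the kernel of a map between two such Hom contramodules, and Theorem A follows. Separated and nonseparated contramodules are treated together, and none of the results listed above is invoked. Theorem C for nonflat maps is also new.

Several ingredients adapt known ideas.

- Lemma 1 is a form of the separatedness of flat contramodules ([P3, Corollary E.1.7], [PR, Corollary 6.15]). We prove it directly in a few lines.
- Lemma 2 uses the same successive approximation as [P1, Lemma 5.4].
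- Lemma 5 is an instance of the action of the monad $X\mapsto\operatorname{Hom}(M,M^{(X)})$ on $\operatorname{Hom}(M,P)$, as used in [PS, Section 6].
- Writing an object as a kernel between coinduced objects is the standard device from Beck's comonadicity theorem.

## 2. Conventions

For a set $X$ and a closed ideal $I\subset R$, let $I[[X]]$ be the set of formal sums $\sum_x r_x[x]$ with $r_x\in I$ and $r_x\to0$. The last condition means that every neighborhood of zero contains all but finitely many $r_x$.

The functor $R[[-]]$ is a monad on sets. Its unit is $x\mapsto[x]$, and its multiplication $\mu$ opens parentheses. An *$R$-contramodule* is a set $P$ with a map $\pi\colon R[[P]]\to P$ satisfying

$$\pi([p])=p,\qquad \pi\circ\mu=\pi\circ R[[\pi]].$$

Thus $P$ is an $R$-module in which sums $\sum_j r_jp_j$ are defined whenever $r_j\to0$. We say *$R$-morphism* for a morphism of contramodules and *$R$-linear map* for a morphism of modules. Every $S$-contramodule is an $R$-contramodule via $f$, and every $S$-morphism is an $R$-morphism.

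We use only two basic facts about contramodules (see [PS, Section 6]).

1. $R[[X]]$ is the free contramodule on $X$, and its infinite sums are computed coefficientwise in $R$. In particular, $\pi$, $\mu$, the maps $R[[g]]$ for maps of sets $g$, and the maps $R\to P$, $r\mapsto rp$, are $R$-morphisms.
2. Contramodules form an abelian category whose kernels and cokernels are those of the underlying modules.

From now on $f$ is strongly right taut. Choose a base $R=I_0\supset I_1\supset\cdots$ of ideals as in the definition, and let $J_n$ be the closure of $f(I_n)S$. Then $J_0=S$. The $J_n$ form a base in $S$, because every open ideal of $S$ is closed and contains some $f(I_n)$. Since $J_{n+1}$ is open,

$$J_n=f(I_n)S+J_{n+1}.\tag{1}$$

Put $R_n=R/I_n$ and $S_n=S/J_n$. The quotient $R[[X]]/I_n[[X]]$ is the free module $R_n^{(X)}$, and likewise for $S$. A product such as $I_nN$ always consists of finite sums.

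## 3. The coproduct property

The first lemma concerns a single ring, so it applies equally to $S$ and the ideals $J_n$.

**Lemma 1.** *Let $N\subset R[[Y]]$ be an $R$-submodule such that $R[[Y]]/(N+I_n[[Y]])$ is flat over $R_n$ for all $n\geq1$. Then every $R$-morphism $g\colon R[[Y]]\to P$ that vanishes on $N$ also vanishes on*

$$\overline N=\bigcap_n\bigl(N+I_n[[Y]]\bigr).$$

*Proof.* Let $u\in\overline N\cap I_n[[Y]]$, and let $N'$ be the image of $N$ in $E=R_{n+1}^{(Y)}$. The image of $u$ lies in $N'\cap I_nE$. Since $E/N'$ is flat, the map $N'/I_nN'\to E/I_nE$ is injective, so this intersection equals $I_nN'$. Hence

$$\overline N\cap I_n[[Y]]\ \subset\ I_nN+\bigl(\overline N\cap I_{n+1}[[Y]]\bigr).$$

Now take any $u\in\overline N$ and apply this inclusion for $n=0,1,2,\dots$. We obtain $v_n\in I_nN$ with $u-v_0-\dots-v_n\in I_{n+1}[[Y]]$. Each $v_n$ is a finite sum of products $rw$ with $r\in I_n$ and $w\in N$. Listing all these products gives $u=\sum_j r_jw_j$ with $r_j\to0$ and $w_j\in N$. Therefore $g(u)=\sum_j r_jg(w_j)=0$. ∎

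For a set $X$, put $Y=S\times X$. Let $\rho\colon R[[Y]]\to S[[X]]$ be the $R$-morphism sending $[s,x]$ to $s[x]$. Explicitly,

$$\rho\Bigl(\sum_{s,x}r_{s,x}[s,x]\Bigr)=\sum_x\Bigl(\sum_s f(r_{s,x})s\Bigr)[x].$$

**Lemma 2.** *We have $\rho(I_n[[Y]])=J_n[[X]]$ for all $n\ge0$. In particular, $\rho$ is surjective, so an $R$-morphism out of $S[[X]]$ is determined by its values on the elements $s[x]$.*

*Proof.* The inclusion $\subset$ holds because $J_n$ is a closed ideal containing $f(I_n)$.

An element of $J_m[[X]]$ has only finitely many coefficients outside $J_{m+1}$. So (1) gives

$$J_m[[X]]=\rho(I_m[[Y]])+J_{m+1}[[X]].$$

Given $t\in J_n[[X]]$, we can therefore choose $v_m\in I_m[[Y]]$, for $m\ge n$, with $t-\rho(v_n+\dots+v_m)\in J_{m+1}[[X]]$. The series $\sum v_m$ converges to some $v\in I_n[[Y]]$. By the first inclusion, $t-\rho(v)\in J_{m+1}[[X]]$ for every $m$. Hence $t=\rho(v)$. ∎

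**Corollary 3.** *An $S$-linear $R$-morphism $g\colon P\to Q$ between $S$-contramodules is an $S$-morphism.*

*Proof.* The maps $g\circ\pi_P$ and $\pi_Q\circ S[[g]]$ are $R$-morphisms $S[[P]]\to Q$. They send $s[p]$ to $g(sp)$ and $sg(p)$, which are equal. By Lemma 2, the two maps coincide. ∎

**Proposition 4.** *Let $f$ be left proflat. For every family of $R$-morphisms $h_x\colon S\to P$, $x\in X$, there is a unique $R$-morphism $h\colon S[[X]]\to P$ with $h(s[x])=h_x(s)$ for all $s$ and $x$.*

*Proof.* Let $g\colon R[[Y]]\to P$ be the $R$-morphism with $g([s,x])=h_x(s)$. Since $\rho$ is surjective, it suffices to show that $g$ vanishes on $\ker\rho$.

The map $\rho$ restricts to $\rho_x\colon R[[S\times\{x\}]]\to S$, where the target is the copy of $S$ indexed by $x$. The corresponding restriction of $g$ is $h_x\rho_x$, as one sees on generators. So $g$ vanishes on the $R$-submodule $N=\sum_x\ker\rho_x$. We claim that

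$$N+I_n[[Y]]=\rho^{-1}(J_n[[X]]).\tag{2}$$

The inclusion $\subset$ is clear. Let $u$ belong to the right side, with components $u_x\in R[[S\times\{x\}]]$. After deleting finitely many components, $u$ lies in $I_n[[Y]]$. Each deleted component satisfies $\rho_x(u_x)\in J_n$. By Lemma 2 for the set $\{x\}$, it lies in $\ker\rho_x+I_n[[Y]]$. This proves (2).

By (2), we have $\overline N=\ker\rho$ and

$$R[[Y]]/(N+I_n[[Y]])\cong S_n^{(X)}.$$

This $R_n$-module is flat because $f$ is left proflat. Lemma 1 now gives $g(\ker\rho)=0$. ∎

## 4. Proof of Theorem A

Let $f$ be left proflat and let $P$ be an $R$-contramodule. Put $H=H(P)=\operatorname{Hom}^R(S,P)$, with its usual $S$-module structure $(ah)(s)=h(sa)$. Proposition 4 gives an $R$-morphism

$$e\colon S[[H]]\to P,\qquad e(s[h])=h(s).$$

**Lemma 5.** *The formula*

$$\pi(t)(s)=e(st),\qquad t\in S[[H]],\ s\in S,\tag{3}$$

*defines an $S$-contramodule structure on $H$ that extends its $S$-module structure.*

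*Proof.* The map $s\mapsto st$ is an $S$-morphism, so $\pi(t)\in H$. For finite sums, (3) gives $\pi(\sum a_i[h_i])=\sum a_ih_i$. This proves the unit axiom and the compatibility with the module structure.

For associativity, consider the $R$-morphisms $e\circ\mu$ and $e\circ S[[\pi]]$ from $S[[S[[H]]]]$ to $P$. They send $s[t]$ to $e(st)$ and $\pi(t)(s)$ respectively, so they coincide by Lemma 2. Since $\mu$ and $S[[\pi]]$ are $S$-linear, for all $w\in S[[S[[H]]]]$ and $s\in S$ we get

$$\pi(\mu(w))(s)=e(\mu(sw))=e\bigl(S[[\pi]](sw)\bigr)=\pi\bigl(S[[\pi]](w)\bigr)(s).$$

Thus $\pi\circ\mu=\pi\circ S[[\pi]]$. ∎

**Proof of Theorem A.** By hypothesis, every $R$-linear map between $R$-contramodules is an $R$-morphism. Corollary 3 then shows that every $S$-linear map between $S$-contramodules is an $S$-morphism. Thus $S\text{-Contra}\to S\text{-Mod}$ is fully faithful.

By a *mixed module* we mean an $S$-module equipped with an $R$-contramodule structure that has the same underlying $R$-module. By transport of structure and the hypothesis, the pseudopullback is equivalent to the category of mixed modules and $S$-linear maps. We have just shown that the functor from $S\text{-Contra}$ to this category is fully faithful. It remains to show that every mixed module $Q$ is isomorphic to one coming from an $S$-contramodule.

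For $q\in Q$, the map $s\mapsto sq$ is $R$-linear, hence an $R$-morphism. So there is an injective $S$-linear map

$$\eta_Q\colon Q\to H(Q),\qquad \eta_Q(q)(s)=sq.$$

By Lemma 5, $H(Q)$ is an $S$-contramodule, and by the hypothesis $\eta_Q$ is an $R$-morphism. Its cokernel $C$ is therefore again a mixed module. Consider the composite

$$d\colon\ H(Q)\longrightarrow C\xrightarrow{\ \eta_C\ }H(C).$$

This is an $S$-linear map between $S$-contramodules, hence an $S$-morphism. Thus $\ker d$ is an $S$-contramodule. Since $\eta_C$ is injective, $\eta_Q$ is an isomorphism of mixed modules from $Q$ onto $\ker d$. ∎

## 5. Proofs of Theorems B and C

In this section we do not assume that $R\text{-Contra}\to R\text{-Mod}$ is fully faithful, except where stated.

**Proof of Theorem B.** Give $H=H(P)$ the structure (3), and put $\varepsilon(h)=h(1)$. The map $\varepsilon\colon H\to P$ is an $R$-morphism, because for $r_j\to0$ in $R$ we have

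$$\varepsilon\Bigl(\sum r_jh_j\Bigr)=e\Bigl(\sum f(r_j)[h_j]\Bigr)=\sum r_jh_j(1).$$

Let $Q$ be an $S$-contramodule and $g\colon Q\to P$ an $R$-morphism. There is exactly one $S$-linear map $g'\colon Q\to H$ with $\varepsilon g'=g$, namely $g'(q)(s)=g(sq)$.

The $R$-morphisms $e\circ S[[g']]$ and $g\circ\pi_Q$ both send $s[q]$ to $g(sq)$, so they coincide by Lemma 2. Evaluating them at $st$, for $t\in S[[Q]]$, gives

$$\pi\bigl(S[[g']](t)\bigr)(s)=g\bigl(s\,\pi_Q(t)\bigr)=g'\bigl(\pi_Q(t)\bigr)(s).$$

Hence $g'$ is an $S$-morphism, and $\varepsilon$ has the universal property of a counit. The resulting right adjoint sends $\varphi\colon P\to P'$ to $(\varphi\varepsilon)'$, which is the map $h\mapsto\varphi h$. ∎

For Theorem C, recall that the following conditions on a ring map $A\to B$ are equivalent [St, Section XI.1]: it is an epimorphism; multiplication $B\otimes_AB\to B$ is bijective; restriction $B\text{-Mod}\to A\text{-Mod}$ is full.

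**Proof of Theorem C.** Suppose that restriction is fully faithful, and let $I$, $J$ be open two-sided ideals with $f(I)\subset J$. Every $S/J$-module is an $S$-contramodule in which all sums are finite. An $R/I$-linear map between such modules is an $R$-morphism, and is therefore $S$-linear. So $R/I\to S/J$ is an epimorphism.

Conversely, let $f$ be a proepimorphism. We first show that every $R$-morphism $h\colon S\to Q$ into an $S$-contramodule satisfies

$$h(s)=s\,h(1).\tag{4}$$

Take $X$ to be a point, so that $Y$ is the underlying set of $S$, and put $K=\ker(\rho\colon R[[Y]]\to S)$. Let $N\subset S[[Y]]$ be the $S$-submodule generated by the image of $K$ under $R[[Y]]\to S[[Y]]$. Let $g\colon S[[Y]]\to Q$ be the $S$-morphism with $g([s])=h(s)$. Its composite with $R[[Y]]\to S[[Y]]$ is $h\rho$, so $g(N)=0$.

By Lemma 2, the quotient of $R_n^{(Y)}$ by the image of $K$ is $S_n$. Applying $S_n\otimes_{R_n}-$ gives

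$$S[[Y]]/(N+J_n[[Y]])\ \cong\ S_n\otimes_{R_n}S_n\ \cong\ S_n,\qquad a[s]\mapsto as.$$

This quotient is free over $S_n$, and $[s]-s[1]$ maps to zero in it for every $n$. Lemma 1, applied over $S$, gives $g([s]-s[1])=0$. This proves (4).

Now let $\varphi\colon P\to Q$ be an $R$-morphism between $S$-contramodules. Applying (4) to $h(s)=\varphi(sp)$, for each $p\in P$, shows that $\varphi$ is $S$-linear. By Corollary 3 it is an $S$-morphism. Thus restriction is full, and it is clearly faithful. ∎

**The essential image.** Suppose that the hypotheses of Theorem A hold and that $f$ is a proepimorphism. By Theorem A, an $R$-contramodule comes from an $S$-contramodule exactly when its $R$-module structure extends to an $S$-module structure. Any two extensions give two $S$-contramodule structures, which coincide by Theorem C applied to the identity map. This recovers [P1, Corollary 9.6].
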